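\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator\End{End}
\DeclareMathOperator\rmO{O}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sign{sign}
\def\bQ{{\mathbf Q}} \def\bZ{{\mathbf Z}} \def\bF{{\mathbf F}} \def\bR{{\mathbf R}}
\def\fm{{\mathfrak m}} \def\fM{{\mathfrak M}} \def\fP{{\mathfrak P}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Even lattices and equivariant discriminant forms]{Automorphisms of even lattices\\ and equivariant discriminant forms}
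\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when there is an even lattice of given signature and discriminant form, with an automorphism that has a given irreducible minimal polynomial and a given action on the discriminant form. The unimodular case is a theorem of Bayer-Fluckiger and Taelman. We also decide which commutative groups of semi-simple real isometries, and which single isometries (semi-simple or not), preserve an even unimodular lattice. The main tool is a version of Nikulin's existence theorem for lattices with an action of an arbitrary group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}\label{intro:main}

Fix a monic irreducible polynomial $P\in\bZ[t]$ of degree at least $2$, a power $S=P^N$, and integers $r,s\geq0$ with $r+s=\deg S$. Write $m(S)$ for the number of roots of $S$ of absolute value $>1$, with multiplicities. Gross and McMullen \cite{GM} found that if an even unimodular lattice of signature $(r,s)$ has an automorphism with characteristic polynomial $S$, then
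\begin{enumerate}
\item[(C1)] $P$ is reciprocal,
\item[(C2)] $m(S)\leq\min(r,s)$ and $m(S)\equiv r\equiv s\pmod 2$,
\item[(C3)] $|S(1)|$, $|S(-1)|$ and $(-1)^{(r+s)/2}S(1)S(-1)$ are squares.
\end{enumerate}
Bayer-Fluckiger and Taelman \cite[Thm.~A]{BT} proved that for $r\equiv s\bmod 8$ these conditions are sufficient. We drop the requirement that the lattice $\Lambda$ be unimodular. Instead we prescribe both its discriminant form $\Lambda^\vee/\Lambda$ and the action of the automorphism on it.

So let $D$ be a finite abelian group with a non-degenerate quadratic form $q\colon D\to\bQ/\bZ$ and associated bilinear form $b$, and let $\varphi$ be an isometry of $D$. The Gauss sum of $q$ defines an invariant $\sign D\in\bZ/8\bZ$. Assuming (C1), write $t^{-n}P=a_0+\sum_{j=1}^n a_j(t^j+t^{-j})$, and consider the conditions
\begin{enumerate}
\item[(D1)] $|S(1)|/|\ker(1-\varphi)|$ and $|S(-1)|/|\ker(1+\varphi)|$ are squares of integers,
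\item[(D2)] $\sign D\equiv r-s\pmod 8$,
\item[(D3)] $a_0\,q(x)+a_1b(\varphi x,x)+\dots+a_nb(\varphi^nx,x)=0$ for all $x\in D$.
\end{enumerate}
Polarizing (D3) gives $P(\varphi)=0$, so that $D$ is a module over $R=\bZ[t]/(P)$. Let $R_0\subset R$ be the subring generated by $t+t^{-1}$, and let $E_0\subset E$ be the fraction fields. Then $D$ is the orthogonal sum of its localizations $D_\fm$ at the maximal ideals $\fm$ of $R_0$. The last condition is
\begin{enumerate}
\item[(D4)] $\sign D_\fm=0$ whenever all places of $E_0$ above $\fm$ split in $E$.
\end{enumerate}
Let $\ell_\fm$ be the least number of generators of the $R$-module $D_\fm$.

\begin{bigthm}\label{thm:A}
If there are an even lattice $\Lambda$ of signature $(r,s)$ and an $\alpha\in\SO(\Lambda)$ with minimal polynomial $P$ such that $(\Lambda^\vee/\Lambda,\alpha)\cong(D,\varphi)$, then {\rm(C1)}, {\rm(C2)} and {\rm(D1)--(D4)} hold. Conversely, these conditions imply that such a pair $(\Lambda,\alpha)$ exists, provided that each $\fm$ satisfies one of the following:
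\begin{enumerate}
\item[\rm(a)] $\ell_\fm<N$;
\item[\rm(b)] $\ell_\fm=N$, and the order $R$ is maximal above $\fm$;
\item[\rm(c)] $D_\fm$ is a cyclic group of odd order, or has no non-zero $\varphi$-stable subgroup on which $q$ vanishes;
\item[\rm(d)] $\varphi$ acts on $D_\fm$ as $\epsilon\in\{\pm1\}$, and at least $\ell_\fm+3$ roots of $S$ in $\overline{\bQ}_p$ are congruent to $\epsilon$ modulo $4pe$, where $p$ is the prime in $\fm$ and $e$ is the exponent of $D_\fm$.
\end{enumerate}
\end{bigthm}

For $D=0$ every $\fm$ satisfies (a), and we recover the theorem of \cite{BT}. Case (a) is the analogue of Nikulin's theorem \cite[Cor.~1.10.2]{Nikulin} that a lattice with discriminant form $D$ exists if (D2) holds and the rank exceeds the number of generators of $D$. Where $R$ is maximal, the inequality $\ell_\fm\leq N$ is necessary, so there (a) and (b) cover everything.

One would like to omit the proviso, or at least to allow $\ell_\fm=N$ everywhere. This is impossible, already for irreducible $S$ (Example \ref{ex:sharp}). Theorem \ref{thm:exact} gives the missing condition, and so a necessary and sufficient criterion for all $P$, $N$ and $(D,\varphi)$. That condition asks for a $p$-adic hermitian matrix of small rank in a given congruence class. We do not have a closed formula for it outside the cases above.

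For cyclic discriminant groups the outcome is as simple as for unimodular lattices.

\begin{corollary*}
Let $\Lambda$ be an even lattice of signature $(r,s)$ with $\Lambda^\vee/\Lambda$ cyclic of order $d$, and let $S\in\bZ[t]$ be monic and irreducible of degree $r+s\geq2$. Some lattice in the genus of $\Lambda$ has an automorphism with characteristic polynomial $S$ if and only if {\rm(C1)} and {\rm(C2)} hold and
\[
 |S(1)|=d_+x^2,\qquad |S(-1)|=d_-y^2,\qquad d=d_+d_-
\]
with integers $x,y$ and coprime positive integers $d_+,d_-$.
\end{corollary*}

If $\Lambda$ is indefinite of rank at least $4$, then it is alone in its genus \cite[Cor.~1.13.3]{Nikulin}.

The closest earlier work on non-unimodular lattices is that of Bayer-Fluckiger, Muller and Sch\"utt \cite{BMS}. They prove a local-global principle for irreducible $S$, and find the Salem polynomials that occur as characteristic polynomials on the two O'Grady lattices. These have discriminant groups of order $3$ and $4$, and fall under (c). When $R$ is a maximal order, one can use the classical theory of hermitian lattices, as McMullen \cite{McMullen} and Brandhorst and Hofmann \cite{BH} do. The point of (a), (c) and (d) is that they allow non-maximal orders. In another direction, Kirschmer \cite{Kirschmer} has extended the theorem of \cite{BT} to even unimodular lattices over number fields.

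\subsection{Commuting isometries}\label{intro:commuting}

For reducible polynomials the Hasse principle fails. Bayer-Fluckiger \cite{B1,B2} and Takada \cite{T1,T2} have described the obstruction, and so determined which semi-simple elements of the real group $\rmO(r,s)$ preserve an even unimodular lattice. We extend this from one isometry to any number of commuting ones.

Let $G\subset\rmO(r,s)$ be a commutative group of semi-simple elements. Assume that it preserves some lattice, with no condition on the values of the form, and let $V$ be the $\bQ$-span of that lattice. Let $R\subset\End V$ be the ring generated by $G$, let $\sigma$ be its involution $g\mapsto g^{-1}$, and let $R_0$ be the fixed ring. Write $\bQ\otimes R=\prod E_i$ with fields $E_i$, and accordingly $V=\bigoplus V_i$, with $m_i=\dim_{E_i}V_i$. Let $I$ be the set of $i$ with $\sigma E_i=E_i$. For $i\in I$, let $\tau_i=r_i-s_i$, where $(r_i,s_i)$ is the signature of $\bR\otimes V_i$. We call $i\in I$ \emph{linear} if $\sigma$ is trivial on $E_i$. In that case $E_i=\bQ$ and $G$ acts on $V_i$ by scalars $\pm1$.

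For a non-linear $i\in I$, choose $\xi_i\in E_i^\times$ with $\sigma\xi_i=-\xi_i$ and put $d_i=\xi_i^{m_i}$. For a maximal ideal $\fm$ of $R_0$ and $x\in E_i^\times$ put $\Nm_\fm(x)=\prod(\Nm\fP)^{v_\fP(x)}$, where $\fP$ runs over the primes of $E_i$ above $\fm$. For $g\in G$, with images $g_i\in E_i$, define
\begin{equation}\label{eq:delta}
 \delta_\fm(g)=\prod_{i\in I,\ g_i\neq1}\Nm_\fm(1-g_i)^{m_i}\prod_{i\in I,\ g_i=1}\Nm_\fm(d_i).
\end{equation}
Join $i,j\in I$ if $E_i$ and $E_j$ have $\sigma$-stable primes above the same $\fm$.

\begin{bigthm}\label{thm:B}
Assume that no $i\in I$ is linear. Then $G$ preserves an even unimodular lattice if and only if
\begin{enumerate}
\item $\delta_\fm(g)$ is a square for all $\fm$ and all $g\in G$,
\item $\sum_{i\in C}\tau_i\equiv0\pmod 8$ for every connected component $C$ of $I$.
\end{enumerate}
\end{bigthm}

The assumption only serves to shorten the statement. Theorem \ref{thm:general} allows linear indices, and also non-trivial discriminant forms. For cyclic $G$, Theorem \ref{thm:B} is a closed form of the criterion of Bayer-Fluckiger and Takada. In that case we also remove the hypothesis of semi-simplicity (Theorem \ref{thm:core}), which completes the list of conjugacy classes in $\rmO(r,s)$ that preserve an even unimodular lattice.

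\subsection{Strategy of proof}\label{intro:strategy}

Let $G$ be any group, acting on a rational symmetric bilinear form $V$ and preserving a lattice. Let $R\subset\End V$ and $\sigma$ be as above. The discriminant forms of the even $G$-stable lattices in $V$ all have the same class $\partial V$ in a Witt group of finite quadratic forms with $G$-action. This is a quadratic refinement of the residue map of \cite{BT}. The problem is to decide which members of the class occur.

Say that a $p$-primary form $D$ \emph{lifts} to $\bQ_p\otimes V$ if there are a finitely generated $G$-stable $\bZ_p$-module $M\subset\bQ_p\otimes V$ and an equivariant surjection $\pi\colon M\to D$ with $q(\pi x)\equiv b(x,x)/2\bmod\bZ_p$. Nothing is asked about the rank or the dual of $M$. Say that $D$ is \emph{admissible} if it is an $R$-module and
\[
 b(cx,x)=k\,q(x)\quad\text{for all $x\in D$, $c\in R$ and $k\in\bZ$ with $c+\sigma c=k$.}
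\]

\begin{bigthm}\label{thm:C}
Let $D$ be a discriminant form with an action of $G$.
\begin{enumerate}
\item $V$ contains an even $G$-stable lattice with discriminant form $D$ if and only if $\partial V=[D]$ and, for every prime $p$, the $p$-part of $D$ lifts to $\bQ_p\otimes V$.
\item Suppose that $D$ is generated by $\ell$ elements over $\bZ[G]$, and that $V$ is semi-simple and contains a free $\bQ\otimes R$-module of rank $\ell+3$. Then such a lattice exists if and only if $\partial V=[D]$ and $D$ is admissible.
\end{enumerate}
\end{bigthm}

To deduce Theorems \ref{thm:A} and \ref{thm:B} we must choose the form on $V$ so that $\partial V=[D]$. For commutative $G$, the $\fm$-component of a Witt class is detected by its Gauss sum and by the orders of its groups of fixed points modulo squares. For $\partial V$ these orders are the numbers \eqref{eq:delta}. As in \cite{BT} we vary the form by twisting. A twist at two places changes the signs of two local Gauss sums, and the only obstruction left is Milgram's formula on each connected component of a graph.

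Equivariant Witt groups of torsion forms have a long history, see \cite{ACH,Morales} for finite groups and \cite{Stoltzfus} for the infinite cyclic group. Our fixed point invariants play the role of the spinor norm in \cite[\S~8]{BT} and \cite{GN}.

\section{Conventions}\label{sec:conventions}

A \emph{$G$-bilinear form} over $\bQ$ or $\bQ_p$ is a finite-dimensional representation $V$ of $G$ that contains a $G$-stable lattice (a \emph{$G$-lattice}), together with a non-degenerate invariant symmetric bilinear form $b$. We put $q(x)=b(x,x)/2$, and call a lattice \emph{even} if $q$ is integral on it. Direct sums of forms are orthogonal, and $V(-1)$ denotes $(V,-b)$.

A \emph{discriminant form} is a finite abelian group $D$ with a quadratic form $q\colon D\to\bQ/\bZ$ such that $b(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate. We regard $\bQ_p/\bZ_p$ as a subgroup of $\bQ/\bZ$. The invariant $\sign D\in\bZ/8\bZ$ is defined by
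\[
 \sum_{x\in D}e^{2\pi iq(x)}=|D|^{1/2}e^{2\pi i\sign(D)/8}.
\]
Every $D$ is of the form $\Lambda^\vee/\Lambda$ for an even lattice $\Lambda$ \cite{Wall}. If $\Lambda$ has signature $(r,s)$, then $\sign D=r-s$ by Milgram's formula \cite[App.~4]{MH}. The form on $\Lambda/2\Lambda$ is alternating, with radical isomorphic to $D[2]$. Hence $|D[2]|$ is a square if $\sign D$ is even.

Let $k/k_0$ be a quadratic extension of finite fields of characteristic $p$, and $a\in k_0^\times$. The \emph{norm form} $q(x)=p^{-1}\tr_{k_0/\bF_p}(a\Nm x)$ on $k$ has Gauss sum $1-(|k_0|+1)=-|k_0|$, and so has sign $4$.

\section{The Witt group of discriminant forms}

In this section and the next, $G$ is an arbitrary group.

\subsection{The residue map}
A \emph{discriminant $G$-form} is a discriminant form on which $G$ acts by isometries. A submodule $U$ is \emph{isotropic} if $q(U)=0$, and a \emph{lagrangian} if in addition $U=U^\perp$. The form is \emph{neutral} if it has a lagrangian, and \emph{anisotropic} if $0$ is its only isotropic submodule. Let $WQ_G$ be the Grothendieck group of discriminant $G$-forms modulo the neutral ones. The next two lemmas are the analogues of results in \cite[\S\S~3--4]{BT}.

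\begin{lemma}\label{lem:witt}
\begin{enumerate}
\item If $U\subset D$ is isotropic, then $[D]=[U^\perp/U]$.
\item If $[D]=0$, then $D$ is neutral.
\item Anisotropic forms with the same class are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal image of $U^\perp$ is a lagrangian in $D\oplus(U^\perp/U)(-1)$. This gives $[D(-1)]=-[D]$ and (i). If $[D]=0$, then there is a form $D'$ with a lagrangian $Y$ such that $D\oplus D'$ has a lagrangian $X$. The submodule $(X\cap Y^\perp)+Y=(X+Y)\cap Y^\perp$ is isotropic and equal to its orthogonal, so its image in $Y^\perp/Y=D$ is a lagrangian. Finally, if $D$ and $D'$ are anisotropic, then a lagrangian in $D\oplus D'(-1)$ injects into both summands. By counting, it is the graph of an isomorphism.
\end{proof}

For a $G$-bilinear form $V$, choose an even $G$-lattice $\Lambda$ and put $\partial V=[\Lambda^\vee/\Lambda]$. Comparing two lattices with their intersection shows that the choice does not matter. If $\Lambda$ is maximal among the even $G$-lattices, then $\Lambda^\vee/\Lambda$ is the anisotropic representative of $\partial V$.

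\begin{lemma}\label{lem:neutral}
If $X\subset V$ is a $G$-stable subspace with $X\subset X^\perp$, then $\partial V=\partial(X^\perp/X)$.
\end{lemma}

\begin{proof}
Replacing $V$ by $V\oplus(X^\perp/X)(-1)$ and $X$ by the diagonal image of $X^\perp$, we may assume that $X=X^\perp$. The vectors that pair integrally with $X\cap\Lambda^\vee$ form the module $X+\Lambda$. Hence the image of $X\cap\Lambda^\vee$ in $\Lambda^\vee/\Lambda$ is a lagrangian.
\end{proof}

\subsection{Fixed points}
The following is a version for finite groups of a known parity lemma for quadratic spaces, and the proof is the usual one; see for example \cite[\S~2]{KMR}.

\begin{lemma}\label{lem:three}
If $X,Y,Z$ are lagrangian subgroups of a discriminant form, then $|X|\cdot|X\cap Y|\cdot|Y\cap Z|\cdot|Z\cap X|$ is a square.
\end{lemma}

\begin{proof}
Put $T=X\cap Y\cap Z$. Since $X+Y+Z=T^\perp$, the group
\[
 A=\{(x,y,z)\in X\times Y\times Z\mid x+y+z=0\}
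\]
has order $|X||T|$. The pairing $((x,y,z),(x',y',z'))\mapsto b(x,y')$ on $A$ is alternating, as $b(x,y)=q(z)=0$. A triple lies in its radical if and only if $x$ is orthogonal to $Y\cap(X+Z)$, that is, $x\in(X\cap Y)+(X\cap Z)$. So the radical consists of the triples $(u-w,v-u,w-v)$ with $u\in X\cap Y$, $v\in Y\cap Z$ and $w\in Z\cap X$. Its order is $|X\cap Y||Y\cap Z||Z\cap X|/|T|$, and its index in $A$ is a square.
\end{proof}

For an isometry $g$ of $D$ we write $D^g=\ker(1-g)$.

\begin{corollary}\label{cor:kappa}
\begin{enumerate}
\item For $g\in G$, the map $D\mapsto|D^g|$ induces a homomorphism $\kappa_g\colon WQ_G\to\bQ^\times/(\bQ^\times)^2$.
\item For every isometry $g$ of $D$, the number $|D|\cdot|D[2]|\cdot|D^g|\cdot|D^{-g}|$ is a square.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:three} in $D\oplus D(-1)$. If $U\subset D$ is a $g$-stable lagrangian, take $U\oplus U$ and the graphs of $1$ and $g$. We find that $|D||U|^2|D^g|$ is a square, and $|D|=|U|^2$ gives (i). For (ii) take the graphs of $1$, $-1$ and $g$.
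\end{proof}

Neutral forms have sign $0$, so $\sign$ is also a homomorphism on $WQ_G$.

\begin{lemma}\label{lem:fixed}
Let $\Lambda$ be an even lattice over $\bZ$ or $\bZ_p$ with discriminant form $D$, and let $g\in\rmO(\Lambda)$ with $\det(1-g)\neq0$. Then $|\Lambda/(1-g)\Lambda|/|D^g|$ is the square of an integer.
\end{lemma}

\begin{proof}
The sum of $c=(1-g)^{-1}$ and its adjoint is $1$, so $b(cx,x)=q(x)$. Hence $b(cx,y)$, taken modulo integers, is an alternating pairing on $\Lambda$. Its radical is $\Lambda\cap(1-g)\Lambda^\vee$. The index of the radical is a square, and it equals
\[
 [\Lambda+(1-g)\Lambda^\vee:(1-g)\Lambda^\vee]=\frac{|\Lambda^\vee/(1-g)\Lambda^\vee|}{|D/(1-g)D|}=\frac{|\Lambda/(1-g)\Lambda|}{|D^g|}.\qedhere
\]
\end{proof}

\section{Lifting discriminant forms}

\begin{proposition}\label{prop:lift}
Let $V$ be a $G$-bilinear form over $\bQ_p$ and $D$ a $p$-primary discriminant $G$-form. Then $V$ contains an even $G$-lattice with discriminant form $D$ if and only if $\partial V=[D]$ and $D$ lifts to $V$.
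\end{proposition}

\begin{proof}
If $\Lambda$ is such a lattice, then $\Lambda^\vee\to D$ is a lift. Conversely, let $\pi\colon M\to D$ be a lift, with kernel $K$. Then $q(K)\subset\bZ_p$, and since $D$ is non-degenerate we have
\begin{equation}\label{eq:kernel}
 K=\{x\in M\mid b(x,M)\subset\bZ_p\}.
\end{equation}
Take any $G$-lattice $\Lambda_0$ in $V$. For large $k$, the $G$-lattice $\Lambda=K+p^k\Lambda_0$ is even and satisfies $M\subset\Lambda^\vee$. By \eqref{eq:kernel} we have $M\cap\Lambda=K$, so $D=M/K$ embeds isometrically and equivariantly in $\Lambda^\vee/\Lambda$. Being non-degenerate, it splits off:
\[
 \Lambda^\vee/\Lambda=D\oplus D'.
\]
If $\partial V=[D]$, then $[D']=0$, and $D'$ has a lagrangian by Lemma \ref{lem:witt}. Its inverse image in $\Lambda^\vee$ is an even $G$-lattice with discriminant form $D$.
\end{proof}

To produce lifts we first lift $q$ to a free module, as Wall \cite{Wall} does for the trivial group. Let $R$ be a quotient ring of $\bZ[G]$ that is free of finite rank over $\bZ$ and inherits the involution $\sigma$.

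\begin{lemma}\label{lem:gram}
Let $D$ be admissible for $R$, and let $\pi\colon R^\ell\to D$ be a surjection. Then there is a $G$-invariant symmetric bilinear form $B\colon R^\ell\times R^\ell\to\bQ$, possibly degenerate, with $B(x,x)/2\equiv q(\pi x)\bmod\bZ$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\ell\in D$ be the images of the basis vectors. For $j<k$, lift $c\mapsto b(ce_j,e_k)$ to an additive map $\mu_{jk}\colon R\to\bQ$, and put $\mu_{kj}=\mu_{jk}\circ\sigma$. Let $T\subset R$ be the group of elements $a+c+\sigma c$ with $a\in\bZ$ and $c\in R$. Admissibility shows that
\[
 T\to\bQ/\bZ,\quad a+c+\sigma c\mapsto a\,q(e_j)+b(ce_j,e_j)
\]
is well defined. Lift it to an additive map $\psi_j\colon T\to\bQ$, and put $\mu_{jj}(c)=\psi_j(c+\sigma c)$. The form
\[
 B(x,y)=\sum_{j,k}\mu_{jk}\big(\sigma(y_k)x_j\big)
\]
is symmetric, invariant and congruent to $b(\pi x,\pi y)$. So the function $B(x,x)/2-q(\pi x)$, with values in $\bQ/\bZ$, is additive and $G$-invariant. It vanishes on the basis vectors, because $\mu_{jj}(1)/2=\psi_j(1)$. Their $G$-translates generate $R^\ell$, so the function is zero.
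\end{proof}

The map $\pi$ kills the radical of $B$. Thus the $p$-part of $D$ lifts to the quotient of $\bQ_p\otimes R^\ell$ by that radical.

\begin{lemma}\label{lem:embed}
Let $W$ and $V$ be semi-simple $G$-bilinear forms over $\bQ_p$. Suppose that for every simple module $X$ occurring in $W$, its multiplicity in $V$ exceeds that in $W$ by at least $3$. Then $W$ is an orthogonal summand of $V$. If $G$ is commutative, an excess of $1$ suffices for those $X$ on which $G$ does not act by scalars $\pm1$.
\end{lemma}

\begin{proof}
We may treat each pair $\{X,X^\vee\}$ separately. If $X\not\cong X^\vee$, then both forms are hyperbolic and the claim is clear. Otherwise $W$ and $V$ correspond to hermitian or skew-hermitian forms over the division algebra $\End_G(X)$, of dimensions $k$ and $m$ say. Over a $p$-adic field, an anisotropic form of this kind has dimension at most $4$, and at most $2$ if the algebra is a field with non-trivial involution \cite[Ch.~6 and 10]{Scharlau}. Hence $V\oplus W(-1)$ has Witt index at least $k-\frac12$, and so at least $k$. It therefore has $W\oplus W(-1)$ as a summand, and we conclude by Witt cancellation.
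\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lattices in $V$ can be modified freely at finitely many primes, so (i) follows from Proposition \ref{prop:lift}. If $c+\sigma c=k$, then $b(cx,x)=k\,q(x)$ holds on $V$. So the discriminant form of an even $G$-lattice is admissible. Conversely, under the hypotheses of (ii), an admissible $D$ lifts at every $p$ by Lemmas \ref{lem:gram} and \ref{lem:embed}.
\end{proof}

\section{Local invariants for commutative groups}\label{sec:local}

From now on $G$ is commutative. We let $V$ be a semi-simple rational representation of $G$ that contains a $G$-lattice, and $b_\infty$ a non-degenerate invariant symmetric form on $\bR\otimes V$. We use the notation $R$, $R_0$, $E_i$, $V_i$, $m_i$, $I$, $\tau_i$ of \S~\ref{intro:commuting}.

We have $\bZ_p\otimes R=\prod_{\fm\ni p}R_\fm$, where $R_\fm$ is the completion at the maximal ideal $\fm\subset R_0$. This gives a decomposition $\bQ_p\otimes V=\bigoplus V_\fm$ that is orthogonal for every invariant form $b$, and we write $\partial_\fm b=\partial(V_\fm,b)$. Likewise, a discriminant $G$-form $D$ that is an $R$-module is the orthogonal sum of the $D_\fm$. It is neutral if and only if all $D_\fm$ are.

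\subsection{Detecting neutral forms}
Fix a set $\Sigma$ of generators of $G$ with $1\in\Sigma$. Call $x\in WQ_G$ \emph{square} if $\kappa_g(x)=1$ for all $g\in\Sigma$. Call $\fm$ \emph{exceptional} if $\bF_2$ is a quotient ring of $R_\fm$. As $G$ can only act trivially on $\bF_2$, at most one $\fm$ is exceptional.

\begin{proposition}\label{prop:detect}
Let $D$ be a discriminant $G$-form that is an $R_\fm$-module.
\begin{enumerate}
\item If $2\in\fm$ and $\fm$ is not exceptional, then $|D|$ is a square.
\item If $\fm$ is not exceptional and $|D|$ is a square, then $\sign D\in\{0,4\}$.
\item If $[D]$ is square and $\sign D=0$, then $D$ is neutral.
\end{enumerate}
\end{proposition}

\begin{proof}
All three statements depend only on $[D]$, so we may assume that $D$ is anisotropic and non-zero.

Suppose that $\fm$ is not exceptional. An additive quadratic form takes values in $\frac12\bZ/\bZ$, so an invariant one on a submodule of $D$ must vanish. In particular $q$ vanishes on $X\cap X^\perp$ for every submodule $X$, and so $X\cap X^\perp=0$. Thus $D$ is an orthogonal sum of simple modules. These are self-dual, and $\sigma$ permutes the primes of $R$ above $\fm$ transitively. So there is only one such prime $\fM$, and $D$ is a vector space over $k=R/\fM$.

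If $\sigma$ is non-trivial on $k$, with fixed field $k_0$, then $b=p^{-1}\tr_{k/\bF_p}h$ for a hermitian form $h$. It is anisotropic, hence of dimension $1$. The difference $q(x)-p^{-1}\tr_{k_0/\bF_p}h(x,x)$ is additive and invariant, so $D$ is a norm form. If $\sigma$ is trivial on $k$, then $G$ acts by scalars $\pm1$ and $k=\bF_p$ with $p$ odd. In this case $D$ is an anisotropic quadratic space over $\bF_p$, and it is a norm form if its order is a square. Norm forms have square order and sign $4$. This proves all three claims for non-exceptional $\fm$.

Now let $\fm$ be exceptional, so that $G$ acts on $D$ through a $2$-group. Assume that $[D]$ is square of sign $0$; we derive a contradiction. The subgroup
\[
 Y=\{x\in D[2]\mid b(x,x)=0\}
\]
is a possibly degenerate quadratic space over $\bF_2=\frac12\bZ/\bZ$.

Suppose that $q$ has a non-trivial zero on $Y$. The group $G$ fixes none of the non-trivial zeros, so their number is even. By the Chevalley--Warning theorem $\dim Y\leq2$. Hence $Y$ is a hyperbolic plane, and some $g\in\Sigma$ exchanges its two isotropic lines. We have $D=Y\oplus Y^\perp$, and the homomorphism $x\mapsto b(x,x)\in\frac12\bZ/\bZ$ is injective on $Y^\perp[2]$. It vanishes on elements of $Y^\perp[2]$ that are divisible by $2$, so $|Y^\perp|\leq2$. As $|D|$ is a square we get $D=Y$. But then $|D^g|=2$ is not a square.

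So $D$ has no non-zero isotropic subgroup at all, and we may forget $G$. Write $D=\Lambda^\vee/\Lambda$. Adding copies of $E_8(\pm1)$, we may assume that $\Lambda$ has signature $(r,r)$. Since $|D|$ is a power of $4$, the space $\bQ\otimes\Lambda$ has the determinant of a hyperbolic space, and it is hyperbolic over $\bR$ and over $\bQ_p$ for odd $p$. By Hilbert reciprocity it is hyperbolic over $\bQ_2$ too. Then $D$ is neutral by Lemma \ref{lem:neutral}, which is absurd.
\end{proof}

\subsection{Models and their twists}\label{sec:models}

\begin{lemma}\label{lem:open}
Let $U$ be a rational representation of $G$. Among the non-degenerate invariant symmetric (or alternating) forms on $\bR\otimes U$, the isomorphism classes are open, and each contains a form defined over $\bQ$.
\end{lemma}

\begin{proof}
A form close to $b$ is $b(ax,y)$, with $a$ self-adjoint, equivariant and close to $1$. The square root of $a$ given by the binomial series is an isomorphism between the two forms. The invariant forms are the real points of a rational vector space, so the rational ones are dense.
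\end{proof}

For each linear $i\in I$, choose a non-zero integer $d_i$ with the same sign as the determinant of $b_\infty$ on $\bR\otimes V_i$. We call $d=(d_i)$ a \emph{system of determinants}. With this choice \eqref{eq:delta} makes sense in general. A \emph{model} for $d$ is an invariant symmetric form $b$ on $V$ that is equivariantly isomorphic to $b_\infty$ over $\bR$, and whose restriction $b_i$ to $V_i$ has determinant $d_i$ for all linear $i$. Models exist: take diagonal forms on the linear $V_i$ and use Lemma \ref{lem:open} for the rest. By Lemma \ref{lem:neutral}, the $V_i$ with $i\notin I$ do not contribute to $\partial_\fm b$.

\begin{lemma}\label{lem:delta}
For every model $b$ and every $g\in G$ we have $\kappa_g(\partial_\fm b)=\delta_\fm(g)$ modulo squares.
\end{lemma}

\begin{proof}
We may assume that $V=V_i$ with $i\in I$. If $g_i\neq1$, apply Lemma \ref{lem:fixed}. If $g_i=1$, then $\kappa_g(\partial_\fm b)$ is the $p$-part of the determinant of $b$ on $V_\fm$. This settles the linear case. In the other case $b(\xi_ix,y)$ is alternating, so its determinant is a square. Hence the determinant of $b$ on $V_\fm$ equals that of $\xi_i$ up to squares.
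\end{proof}

For $i\in I$ let $F_i\subset E_i$ be the fixed field of $\sigma$. A finite place $w$ of $F_i$ is \emph{free} in the following three cases:
\begin{enumerate}
\item $i$ is not linear, and $w$ does not split in $E_i$;
\item $i$ is linear and $m_i\geq3$;
\item $i$ is linear, $m_i=2$, and $-d_i$ is not a square at $w$.
\end{enumerate}
For non-linear $i$, the invariant forms on $V_i$ are the traces of the hermitian forms over $E_i$. Consider the invariant forms on the completion $V_{i,w}$, with determinant $d_i$ if $i$ is linear. By the local classification of hermitian and quadratic forms, there are exactly two isomorphism classes if $w$ is free, and only one otherwise. Let $I'$ be obtained from $I$ by removing the linear $i$ with $m_i=1$.

\begin{lemma}\label{lem:twist}
Let $i\in I'$ and let $w$ be a finite place of $F_i$.
\begin{enumerate}
\item If $w$ is not free, then $\partial V_{i,w}=0$.
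\item If $w$ is free, then the values of $\sign\partial V_{i,w}$ for the two forms differ by $4$.
\item Let $b$ be a model, and $T$ a set of free places of $F_i$ of finite even cardinality. Then there is a model that differs from $b$, up to local isomorphism, exactly at the places in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) there is a $G$-stable subspace equal to its orthogonal. In (ii), the two underlying quadratic spaces over $\bQ_p$ have the same dimension and determinant, but different Hasse invariants. For non-linear $i$ this is \cite[Thm.~2.7]{Milnor}; see also \cite[Prop.~5.4]{BT}. Their difference in $W(\bQ_p)$ is therefore the anisotropic space $\Nm\oplus\,p\Nm$, where $\Nm$ is the norm of the unramified quadratic extension. Its obvious lattice has a norm form as discriminant form, which has sign $4$.

For (iii) with $i$ non-linear, take $\lambda\in F_i^\times$ that fails to be a local norm from $E_i$ exactly at the places in $T$ \cite[71:19]{OMeara}. Then multiply one coefficient in a diagonalization of the hermitian form by $\lambda$. For linear $i$, use the existence of rational quadratic forms with prescribed local invariants \cite[72:1]{OMeara}.
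\end{proof}

\section{Lattices stable under a commutative group}

\subsection{Milgram's formula on the components of a graph}
We keep the setting of \S~\ref{sec:local}, and let $D$ be a discriminant $G$-form that is an $R$-module. A system of determinants $d$ defines a bipartite graph $\Gamma_d$. Its vertices are the elements of $I'$ and the maximal ideals of $R_0$, and $i$ is joined to $\fm$ if $F_i$ has a free place above $\fm$. For $i\in I\setminus I'$, let $D_i$ be the discriminant form of the lattice $\langle-4d_i\rangle$, with $G$ acting as on $V_i$. Put $D'=D\oplus\bigoplus_{i\in I\setminus I'}D_i$.

\begin{theorem}\label{thm:general}
There is a model $b$ for $d$ with $\partial(V,b)=[D]$ if and only if
\begin{enumerate}
\item[\rm(B1)] $|D_\fm^g|\cdot\delta_\fm(g)$ is a square for all $\fm$ and all $g\in\Sigma$,
\item[\rm(B2)] $\sum_{i\in C}\tau_i\equiv\sum_{\fm\in C}\sign D'_\fm\pmod 8$ for every component $C$ of $\Gamma_d$.
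\end{enumerate}
Assume moreover that $D$ is admissible, and that each $D_\fm$ is either anisotropic or generated by $\ell_\fm$ elements, where for all $i$ with $V_{i,\fm}\neq0$ we have $m_i\geq\ell_\fm+1$, and $m_i\geq\ell_\fm+3$ if $i$ is linear. Then $(\bR\otimes V,b_\infty)$ contains an even $G$-lattice with discriminant form $D$ if and only if {\rm(B1)} and {\rm(B2)} hold for some $d$.
\end{theorem}

\begin{proof}
For a model $b$ put
\[
 x_\fm=\partial_\fm b-[D_\fm]=\sum_{i\in I'}\partial_\fm b_i-[D'_\fm].
\]
Almost all $x_\fm$ vanish, and $\partial(V,b)=[D]$ if and only if all do. By Lemma \ref{lem:delta}, condition (B1) says that all $x_\fm$ are square, whichever model is used. Milgram's formula for $V_i$ reads $\tau_i\equiv\sum_\fm\sign\partial_\fm b_i$. By Lemma \ref{lem:twist}(i), only the neighbours of $i\in I'$ contribute to this sum. So for each component $C$ we have
\begin{equation}\label{eq:component}
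 \sum_{\fm\in C}\sign x_\fm\equiv\sum_{i\in C}\tau_i-\sum_{\fm\in C}\sign D'_\fm\pmod 8.
\end{equation}
This shows that (B1) and (B2) are necessary.

Conversely, assume that they hold, and take any model. Proposition \ref{prop:detect}(ii) gives $\sign x_\fm\in\{0,4\}$ for non-exceptional $\fm$. By \eqref{eq:component} the same is true for the exceptional $\fm$, and every component contains an even number of $\fm$ with $\sign x_\fm=4$. Let $\fm\neq\fm'$ be neighbours of the same vertex $i$. By Lemma \ref{lem:twist} we can change the model so that $\sign x_\fm$ and $\sign x_{\fm'}$ change by $4$ and no other sign changes. By following a path, we can do this for any two maximal ideals in one component. After finitely many steps all signs are $0$, and then all $x_\fm$ vanish by Proposition \ref{prop:detect}(iii).

We turn to the second claim. By the Noether--Deuring theorem, the $\bQ$-span of a $G$-lattice in $\bR\otimes V$ is isomorphic to $V$. So a lattice as in the statement gives a model with $\partial(V,b)=[D]$, for some $d$. Conversely, let $b$ be such a model. If $D_\fm$ is anisotropic, then it is the discriminant form of a maximal even $G$-lattice in $V_\fm$. For the other $\fm$, apply Lemma \ref{lem:gram} to $D_\fm$ and take $\fm$-components. We find that $D_\fm$ lifts to a quotient of $\bQ\otimes R_\fm^{\ell_\fm}$, which embeds in $V_\fm$ by Lemma \ref{lem:embed}. Proposition \ref{prop:lift} then gives a lattice in $V_\fm$ with discriminant form $D_\fm$. Modifying any even $G$-lattice in $V$ at finitely many primes finishes the proof.
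\end{proof}

For $D=0$ the additional assumptions are empty. If also no index is linear, then $D'=0$, and with $\Sigma=G$ we obtain Theorem \ref{thm:B}.

\begin{remark}
Only finitely many $d$ have to be tried. Distinct characters $G\to\{\pm1\}$ stay distinct modulo an odd prime $p$, so (B1) for $g=1$ determines the parity of every $v_p(d_i)$. Up to squares, this leaves at most two values for each $d_i$. If $G$ is generated by one element $\alpha$, then (B1) for $g=1$ and $g=\alpha$ also determines the parities of the $v_2(d_i)$.
\end{remark}

\subsection{Isometries that are not semi-simple}
For $e\geq1$ let $J_e$ be a unipotent Jordan block of size $e$ over $\bQ$, with a non-degenerate invariant $(-1)^{e-1}$-symmetric form. Its invariant subspace $X_e$ of dimension $\lfloor e/2\rfloor$ is totally isotropic. For odd $e$ we scale the form so that $X_e^\perp/X_e\cong\langle1\rangle$.

Over a field of characteristic $0$, a symmetric bilinear form with an isometry $\alpha$ decomposes as $\bigoplus_eU_e\otimes J_e$, where $U_e$ is a $(-1)^{e-1}$-symmetric form with a semi-simple isometry. This follows from the Jacobson--Morozov theorem in the centralizer of the semi-simple part of $\alpha$; compare \cite[\S~3]{Milnor}. The $U_e$ are unique up to isomorphism. Indeed, if $\nu$ is the logarithm of the unipotent part of $\alpha$, then
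\begin{equation}\label{eq:Ue}
 U_e\cong\ker\nu^e/(\ker\nu^{e-1}+\nu\ker\nu^{e+1}),
\end{equation}
with a fixed multiple of the form $b(\nu^{e-1}x,y)$. We call the semi-simple isometry of $\bigoplus_{e\text{ odd}}U_e$ the \emph{core} of $\alpha$.

\begin{theorem}\label{thm:core}
An element $\alpha\in\rmO(r,s)$ preserves an even unimodular lattice if and only if it preserves some lattice and its core preserves an even unimodular lattice.
\end{theorem}

The last condition is decided by Theorem \ref{thm:general}.

\begin{proof}
For a decomposition over $\bQ$, Lemma \ref{lem:neutral} applied to $\bigoplus U_e\otimes X_e$ shows that the form and its core have the same image under $\partial$. This proves necessity.

Conversely, a lattice stable under $\alpha$ gives by \eqref{eq:Ue} a rational structure $U_{e,\bQ}$ on each of the real representations $U_e$. Let $U$ be the $\bQ$-span of an even unimodular lattice preserved by the core, so that $\partial U=0$. Approximate the identity map $\bigoplus_{e\text{ odd}}U_e\to\bR\otimes U$ by an isomorphism of rational representations $\bigoplus_{e\text{ odd}}U_{e,\bQ}\to U$. The images of the summands are non-degenerate and nearly orthogonal. Projecting each one to the orthogonal complement of the earlier ones changes it only slightly. By Lemma \ref{lem:open} we obtain an orthogonal decomposition $U=\bigoplus_{e\text{ odd}}U'_e$ with $\bR\otimes U'_e\cong U_e$. For even $e$, the same lemma gives a rational alternating form $U'_e$ with $\bR\otimes U'_e\cong U_e$. Now $\bigoplus_eU'_e\otimes J_e$ is a rational form of $\alpha$. It contains a stable lattice, since the eigenvalues of $\alpha$ are algebraic units, and its image under $\partial$ is $\partial U=0$.
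\end{proof}

\section{Automorphisms with irreducible minimal polynomial}

We return to the notation of \S~\ref{intro:main}. The minimal polynomial of an isometry is reciprocal up to sign, and $P(1)\neq0$. So (C1) is necessary, and we assume it throughout. Let $\alpha\in R$ be the class of $t$. We take $G=\bZ$, with a generator acting as $\alpha$ on $V=E^N$ and as $\varphi$ on $D$, and we let $\Sigma$ consist of this generator and the identity. The fixed ring of $\sigma$ is $R_0$, since $R=R_0\oplus R_0\alpha$.

\subsection{The Witt class}

\begin{lemma}\label{lem:admissible}
$D$ is admissible if and only if {\rm(D3)} holds.
\end{lemma}

\begin{proof}
The element $c_0=\sum_{j=1}^na_j\alpha^j$ satisfies $c_0+\sigma c_0=-a_0$, so admissibility implies (D3). Conversely, let $c+\sigma c=k$. Write $c=f(\alpha)$ for an integral Laurent polynomial $f$ with exponents between $-n$ and $n$. Then $f(t)+f(t^{-1})-k$ is an integer multiple of $t^{-n}P$. It follows that $c$ is an integral combination of $c_0$, $1$ and the $\alpha^j-\alpha^{-j}$. The required identity is (D3) for $c_0$, and is automatic for the others.
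\end{proof}

\begin{proposition}\label{prop:class}
If {\rm(C2)} and {\rm(D1)--(D4)} hold, then $V$ has an invariant form $b$ of signature $(r,s)$ with $\partial(V,b)=[D]$.
\end{proposition}

\begin{proof}
The part of $\bR\otimes V$ belonging to the roots off the unit circle carries an invariant form of signature $(m(S),m(S))$. The rest is a sum of planes, each of which can be made positive or negative definite. So (C2) provides a form $b_\infty$ of signature $(r,s)$. The graph of Theorem \ref{thm:general} consists of a star, and of the ideals occurring in (D4) as isolated vertices. Hence (B2) follows from (D2) and (D4).

For (B1), let $D_1$ be the discriminant form of an even $G$-lattice in a model, and put $\Delta=D_1\oplus D(-1)$. We must show that $|\Delta_\fm^\alpha|$ and $|\Delta_\fm|$ are squares. By (D1) and Lemma \ref{lem:fixed}, the numbers $|\Delta^{\alpha}|$ and $|\Delta^{-\alpha}|$ are squares. For each prime $p$ and each sign, only the ideal $(p,\alpha+\alpha^{-1}\mp2)$ contributes to the $p$-part of $\Delta^{\pm\alpha}$. So all $|\Delta_\fm^{\pm\alpha}|$ are squares, and $|\Delta_\fm|\cdot|\Delta_\fm[2]|$ is a square by Corollary \ref{cor:kappa}(ii).

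This settles the $\fm$ of odd residue characteristic, and Proposition \ref{prop:detect}(i) settles the other non-exceptional $\fm$. For all of these $\sign\Delta_\fm$ is even, by Proposition \ref{prop:detect}(ii). Since $\sign\Delta=0$, the sign is even for the exceptional $\fm$ as well. For that $\fm$, the number $|\Delta_\fm[2]|$ is then a square by \S~\ref{sec:conventions}, and hence so is $|\Delta_\fm|$.
\end{proof}

\subsection{The general criterion}
Assume (D3), and write $E_\fm=\bQ\otimes R_\fm=\prod_{w\mid\fm}E_w$, where $w$ runs over places of $E_0$. A \emph{Gram matrix} of $D_\fm$ is a hermitian matrix $H\in M_\ell(E_\fm)$ such that, for some generators $e_1,\dots,e_\ell$ of the module $D_\fm$,
\[
 \tfrac12\tr_{E_\fm/\bQ_p}\Big(\sum_{j,k}x_jH_{jk}\sigma(x_k)\Big)\equiv q\Big(\sum_jx_je_j\Big)\pmod{\bZ_p}\quad\text{for all }x\in R_\fm^\ell.
\]
Gram matrices of size $\ell_\fm$ exist by Lemmas \ref{lem:gram} and \ref{lem:admissible}. Let $V_H$ be the quotient of $E_\fm^\ell$ by the radical of $H$, with the trace form. Then $D_\fm$ lifts to $V_H$. Consider the following condition.
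\begin{enumerate}
\item[(D5)] Every $D_\fm$ has a Gram matrix $H$ of rank at most $N$ at all $w\mid\fm$, such that either the rank is less than $N$ at some non-split $w$, or $\sign\partial V_H=\sign D_\fm$.
\end{enumerate}
Split places do not contribute to $\partial V_H$, so (D5) implies (D4).

\begin{lemma}\label{lem:local}
Suppose that $D_\fm$ is the discriminant form of an even $G$-lattice $\Lambda$ for some invariant form on $V_\fm$. Then {\rm(D5)} holds at $\fm$.
\end{lemma}

\begin{proof}
Write the form as the trace of a hermitian form $h$. Lift generators of $D_\fm$ to vectors $y_j\in\Lambda^\vee$, and take $H=(h(y_j,y_k))$. Its rank is everywhere at most $N$. If it is $N$ at all non-split places, then $V_H$ and $V_\fm$ are isomorphic at those places, and $\partial V_H=\partial V_\fm=[D_\fm]$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $N$ and $(D,\varphi)$ be arbitrary. A pair $(\Lambda,\alpha)$ as in Theorem \ref{thm:A} exists if and only if {\rm(C1)}, {\rm(C2)}, {\rm(D1)--(D3)} and {\rm(D5)} hold.
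\end{theorem}

\begin{proof}
Condition (C2) is necessary already over $\bR$, see \cite{GM}. The necessity of (D1), (D2), (D3) and (D5) follows from Lemma \ref{lem:fixed}, Milgram's formula, Lemma \ref{lem:admissible} and Lemma \ref{lem:local} respectively.

Conversely, take $b$ as in Proposition \ref{prop:class}. For each $\fm$ with $D_\fm\neq0$, take $H$ as in (D5), and add a summand to $V_H$ to obtain an invariant form $b'_\fm$ on $V_\fm$. Let $T_\fm$ be the set of places above $\fm$ at which $b'_\fm$ and $b$ are not isomorphic. These places are non-split.

We can arrange that $|T_\fm|$ is even. If $H$ has rank less than $N$ at a non-split place, then a suitable choice of the summand at that place achieves this. Otherwise
\[
 \sign\partial(V_\fm,b'_\fm)=\sign\partial V_H=\sign D_\fm=\sign\partial_\fm b,
\]
and $|T_\fm|$ is even by Lemma \ref{lem:twist}(ii).

By Lemma \ref{lem:twist}(iii) there is a model $b'$ that differs from $b$ exactly at the union of the $T_\fm$. For every $\fm$, the class $\partial_\fm b'-\partial_\fm b$ has sign $0$, and it is square by Lemma \ref{lem:delta}. So it vanishes by Proposition \ref{prop:detect}, and $\partial(V,b')=[D]$. Each $D_\fm$ lifts to $(V_\fm,b')$ by construction. Theorem \ref{thm:C}(i) now gives the lattice. Finally $\det\alpha=S(0)=1$.
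\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Necessity is part of Theorem \ref{thm:exact}. For the converse we verify (D5) at each $\fm$. If $D_\fm=0$ the empty matrix will do, so assume $D_\fm\neq0$. Let $b$ be as in Proposition \ref{prop:class}.

\medskip\noindent
\emph{Cases {\rm(a)} and {\rm(b)}}. Take a Gram matrix $H$ of size $\ell_\fm\leq N$. If all places above $\fm$ split, then $\sign\partial V_H=0=\sign D_\fm$ by (D4). Suppose that some place does not split. In case (a) there is nothing more to prove. In case (b) the ring $R_\fm$ is then a discrete valuation ring, with maximal ideal $\fM$ say. The kernel $K$ of $M=R_\fm^N\to D_\fm$ lies in $\fM M$. The radical of $M$ is a direct summand contained in $K$, so it is zero, and $K=M\cap M^\vee$ by \eqref{eq:kernel}. By the theory of elementary divisors, $M\cap M^\vee\subset\fM M$ forces $M^\vee\subset M$. So $D_\fm$ is the discriminant form of the even lattice $K=M^\vee$, and $\partial V_H=[D_\fm]$.

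\medskip\noindent
\emph{Case {\rm(c)}}. If $D_\fm$ is anisotropic, apply Lemma \ref{lem:local} to a maximal even $G$-lattice in $(V_\fm,b)$. Suppose that $D_\fm$ is cyclic of odd order $p^k$. By case (a) we may assume that $N=1$. The isometry $\varphi$ acts on $D_\fm$ as some $\epsilon\in\{\pm1\}$, and (D1) gives $v_p(P(\epsilon))=k+2j$ with $j\geq0$. Write $P(t)=t^nQ(t+t^{-1})$. We use the principal lattice of \cite{GM,McMullen}, which is $R$ with the form
\[
 (x,y)\mapsto\tr_{E/\bQ}\big(x\,\sigma(y)/Q'(\alpha+\alpha^{-1})\big).
\]
Its dual is $Q'(\alpha+\alpha^{-1})P'(\alpha)^{-1}R=(\alpha-\alpha^{-1})^{-1}R$. So the $\fm$-part of its discriminant form is $R_\fm/(\alpha-\epsilon)\cong\bZ/p^{k+2j}\bZ$, with $\alpha$ acting as $\epsilon$. The subgroup of order $p^j$ is isotropic, and the corresponding overlattice of $R_\fm$ has a cyclic discriminant form of order $p^k$. After scaling by a unit of $\bZ_p$ this form is $D_\fm$, and Lemma \ref{lem:local} applies.

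\medskip\noindent
\emph{Case {\rm(d)}}. By Proposition \ref{prop:lift} and Lemma \ref{lem:local}, it is enough to lift $D_\fm$ to $(V_\fm,b)$. Let $V'\subset V_\fm$ be the sum of the $V_w$ for which $(\alpha-\epsilon)/4pe$ is integral at $w$. Its dimension over $\bQ_p$ is at least $\ell_\fm+3$. Diagonalizing the hermitian form as in \cite[\S~6.1]{BT}, we find a lattice $L\subset V'$ that is stable under the maximal order of $E$ and satisfies $pL^\#\subset L\subset L^\#$. Here $L^\#$ is the dual for the form $eb$. Let $L'\supset L$ be a $\bZ_p$-lattice that is maximal subject to $2e\,q(L')\subset\bZ_p$. Then $2L'\subset L^\#$, so $2pL'\subset L$, and hence
\[
 (\alpha-\epsilon)L'\subset2eL'.
\]
Forget the action of $G$ for a moment. Lemmas \ref{lem:gram} and \ref{lem:embed} give a lift $\pi\colon M_0\to D_\fm$ with $M_0\subset V'$. We have $2e\,q(M_0)\subset\bZ_p$, and all lattices that are maximal for this property are conjugate under $\rmO(V')$ \cite[91:2]{OMeara}. So we may assume that $M_0\subset L'$. The lattice $2eL'$ is even and pairs integrally with $L'$. By \eqref{eq:kernel}, the map $\pi$ therefore extends to $M=M_0+2eL'$ by sending $2eL'$ to zero, and the extension is still compatible with $q$. Since $(\alpha-\epsilon)M\subset2eL'$, the module $M$ is $G$-stable and $\pi$ is equivariant.
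\end{proof}

\begin{proof}[Proof of the Corollary]
By (C1) the rank is even. So $D=\Lambda^\vee/\Lambda$ has even sign, $|D[2]|$ is a square, and $d$ is odd. An isometry $\varphi$ of $D$ acts as $\pm1$ on each primary part. Thus isometries correspond to factorizations $d=d_+d_-$ into coprime factors, with $d_\pm=|\ker(1\mp\varphi)|$. The condition on $S(\pm1)$ is then (D1), and so it is necessary. If it holds, then (D3) follows, because $d_\pm$ divides $S(\pm1)$, and (D2) is Milgram's formula. The argument for cyclic groups in case (c) did not use (D4), and gives (D5). Theorem \ref{thm:exact} produces a lattice with the signature and discriminant form of $\Lambda$, and it lies in the genus of $\Lambda$ by \cite[Cor.~1.9.4]{Nikulin}.
\end{proof}

We end by showing that the strict inequality in (a) cannot be relaxed.

\begin{example}\label{ex:sharp}
Take the irreducible polynomial $S=P=t^4+623t^2+1$, and $(r,s)=(2,2)$. Let $D=\bZ[i]/(9)$ with $q(x+iy)=(x^2+y^2)/9$, and let $\varphi$ be multiplication by $i$. Then $m(S)=2$ and $S(\pm1)=25^2$, the maps $1\pm\varphi$ are injective, and $3D$ is a lagrangian. The left side of (D3) is $621\,q(x)$, which vanishes as $621=27\cdot23$. So (C1), (C2) and (D1)--(D4) hold. The module $D$ is cyclic, so $\ell_\fm\leq N$ for all $\fm$.

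Suppose that $(\Lambda,\alpha)$ exists. Then $\bZ_3\otimes\Lambda=\Lambda_0\oplus\Lambda_1$, where both summands have rank $2$, the first is unimodular, and $\Lambda_1=9\Lambda_1^\vee$. The self-adjoint operator $\eta=\alpha+\alpha^{-1}$ satisfies $\eta^2=-621$ and kills $D$. For $x\in\Lambda_1^\vee$, let $f(x)$ be the component of $\eta x$ in $\Lambda_0$. The other component lies in $\Lambda_1$, so
\[
 b(f(x),f(x))\equiv b(\eta x,\eta x)=-621\,b(x,x)\pmod 9.
\]
If $x$ is primitive, then $v_3(b(x,x))=-2$, since $-1$ is not a square modulo $3$. Hence $v_3(b(f(x),f(x)))=1$. It follows that $f$ is injective, and that $b(y,y)$ has odd valuation for every non-zero $y\in\Lambda_0$. This is impossible for a unimodular $\bZ_3$-lattice.
\end{example}

\end{document}
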